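\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}[section]
\newtheorem{fact}[claim]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[claim]{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\error}{\mathrm{error}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pparagraph}[1]{\medskip\noindent\textbf{#1}}

\title{Least Squares Gives Optimal Error Under Malicious Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blanc (2026) proved that every VC class can be learned under $\eta$-rate malicious noise to the optimal error $\frac12\cdot\eta/(1-\eta)+\eps$, using $O(1/\eps)$ calls to an oracle for empirical risk minimization. We give a short proof of this theorem with the same sample and oracle complexity.
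\begin{itemize}
\item[$\circ$] The learner fits a committee of concepts by least squares. To label a point, it draws pairs of members until a pair agrees.
\item[$\circ$] The optimal constant comes from two inequalities: $u(1-u)\le\frac14$ and $u^2+(1-u)^2\ge\frac12$.
\end{itemize}
The only outside tools are Sauer's lemma and a standard uniform convergence bound. The same learner also attains Blanc's optimal error $\frac32\cdot\eta+\eps$ for distribution-independent learning with nasty noise.
\end{abstract}

\section{Introduction}

In Valiant's model of malicious noise \cite{Val85}, each training example is supplied by an adversary with probability $\eta$. Kearns and Li \cite{KL93} showed that deterministic hypotheses cannot guarantee error below $\eta/(1-\eta)$. For randomized hypotheses, Cesa-Bianchi et al.\ \cite{CDFSS99} proved a lower bound half as large, and asked whether it can be matched with a sample whose size is governed by the VC dimension. Blanc \cite{Bla26} recently showed that it can, using a loss and a prediction rule designed for the purpose. This raises a natural question.
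\begin{center}
\textsl{Does an ordinary loss function already give the optimal error?}
\end{center}
We show that the squared loss does, and that its analysis takes only a few lines.

\pparagraph{The earlier proof.} The only earlier proof we know is that of \cite{Bla26}. After expressing the goal as a linear loss, it has three parts.
\begin{enumerate}
\item It constructs a function $g$, mapping average votes to predictions, that lies between $2t/(1+t)$ and $2t/(1-t)$. The choice is a degree-$7$ polynomial, verified by a computation in an appendix.
\item It develops a general optimization theorem. This builds a potential from the antiderivative of $g$, checks convexity and smoothness, and invokes Jaggi's convergence theorem \cite{Jag13}. Each step is implemented by a randomized reduction from weighted to unweighted empirical risk minimization (ERM).
\item It obtains generalization by writing the hypothesis as a mixture of majorities of seven concepts.
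\end{enumerate}
These parts constrain each other, because the one function $g$ must weight the examples, make the predictions, and generalize. In our proof, the prediction rule plays no role in training or in generalization. Both concern a single quantity, the probability that two random members of a committee are wrong together. This removes the need for the polynomial, the general optimization theorem, Jaggi's theorem, and the ERM reduction.

\section{Our results}

\subsection{Malicious noise}

We give a new proof of the following theorem of \cite{Bla26}.

\begin{theorem}[Malicious noise, see Theorem~\ref{thm:mal} for the full version]
\label{thm:mal-intro}
A class of VC dimension $d$ can be learned under $\eta$-malicious noise to error $\frac12\cdot\frac{\eta}{1-\eta}+\eps$ from $O(d/\eps^2)$ examples, in polynomial time with $O(1/\eps)$ calls to an ERM oracle.
\end{theorem}

Theorem~\ref{thm:mal} matches the full statement in \cite[Section 6]{Bla26}. In particular, it includes the faster rate $\tilde O(d/\eps)$ when the constant $\frac12$ is relaxed to $\frac12+\alpha$ for a fixed $\alpha>0$. Our training algorithm is deterministic and is not told $\eta$.

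\subsection{Nasty noise}

Blanc's malicious noise learner is also optimal for distribution-independent learning with nasty noise \cite{BEK02}, and so is ours. The proof of Theorem~\ref{thm:mal-intro} does not depend on this addition.

\begin{theorem}[Nasty noise, see Theorem~\ref{thm:nasty} for the full version]
\label{thm:nasty-intro}
Under $\eta$-nasty noise, the learner of Theorem~\ref{thm:mal-intro} has error at most $\frac32\cdot\eta+\eps$.
\end{theorem}

We do not reprove the lower bounds of \cite{Bla26}, or its separate learners for agnostic noise and fixed-distribution nasty noise. An oracle-efficient learner for the last of these was given by Klivans et al.\ \cite{KSTV26}.

\subsection{Connections to earlier work}

\noindent\textbf{The square rule.} Our prediction rule is due to Cesa-Bianchi et al.\ \cite{CDFSS99}, who apply it to the label frequencies observed at each point of a finite domain. We apply it to the votes of a least-squares committee. When the class contains all functions, these votes are exactly the label frequencies.

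\pparagraph{Pairs of voters.} The probability that two random voters both err is known in PAC-Bayesian theory as the joint error \cite{LLMGU06} or tandem loss. Masegosa et al.\ \cite{MLIS20} use it to bound the error of a majority vote and to choose the voting weights. Our contribution is the observation that minimizing this loss and then applying the square rule is optimally robust.

\pparagraph{Frank--Wolfe.} The plan of growing a mixture by Frank--Wolfe steps \cite{FW56}, one ERM call per step, until a first-order condition holds is taken from \cite{Bla26}. For our objective this becomes the classical search for the shortest vector in a polytope \cite{Gil66}, where the $O(1/\eps)$ rate is well known \cite{GJ09,Jag13}. We prove the bound we need directly.

\section{Technical overview}

Let $e_c\in\{0,1\}^n$ mark the training examples on which the concept $c$ errs. Let $J$ be the set of corrupted indices, so that $|J|\approx\eta n$.

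\pparagraph{Step 1: Fit by least squares.} Let $u$ be the shortest vector in the convex hull of the $e_c$. It comes from a mixture of concepts, and $u_i$ is the probability that a random concept from the mixture errs on example $i$. Moving $u$ toward the mistake vector of the target cannot shorten it, and the target errs only inside $J$. Hence $\sum_i u_i^2\le\sum_{i\in J}u_i$, which rearranges to
\[
\sum_{i\notin J}u_i^2\le\sum_{i\in J}u_i(1-u_i)\le\frac{|J|}{4}.
\]

\pparagraph{Step 2: Generalize for pairs.} The number $u_i^2$ is the probability that two independent concepts from the mixture both err on example $i$. Events defined by two concepts have VC dimension $O(d)$. So the average of $u_i^2$ over the clean examples, which is at most about $\frac14\cdot\frac{\eta}{1-\eta}$, carries over to fresh points.

\pparagraph{Step 3: Predict with a pair that agrees.} On any point, two independent concepts agree with probability at least $\frac12$. Conditioning on agreement therefore at most doubles the probability that both are wrong. This gives error about $\frac12\cdot\frac{\eta}{1-\eta}$.

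\section{Preliminaries and notation}

\noindent\textbf{Learning models.} Throughout, $\C$ is a class of functions $X\to\{\pm1\}$ with VC dimension at most $d$, where $d\ge1$. We make the usual measurability assumptions. The target $c^\star\in\C$ and the distribution $\D$ over $X$ are unknown. A \textsl{clean} example is $(x,c^\star(x))$ with $x\sim\D$, and a randomized hypothesis $h$ has $\error_\D(h,c^\star)=\Pr_{x\sim\D,\,h}[h(x)\ne c^\star(x)]$. An \textsl{ERM oracle} takes a finite multiset of labeled examples and returns any concept in $\C$ with the fewest mistakes on it.

\begin{definition}[Malicious noise, \cite{Val85}]
The $n$ examples are produced in order. Independently of the past, each is a fresh clean example with probability $1-\eta$. Otherwise the adversary chooses it.
\end{definition}

\begin{definition}[Nasty noise, \cite{BEK02}]
The adversary inspects $n$ independent clean examples and replaces some of them arbitrarily. The number replaced must have marginal distribution $\mathrm{Bin}(n,\eta)$.
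\end{definition}

In both models, $S=((x_1,y_1),\dots,(x_n,y_n))$ is the dataset that the learner receives, and $J\subseteq\{1,\dots,n\}$ indexes the adversary's examples.

\pparagraph{Committees.} A \textsl{committee} is a finite nonempty multiset $L$ of concepts from $\C$. Its \textsl{mistake vector} $u\in[0,1]^n$ has $u_i$ equal to the fraction of members with $c(x_i)\ne y_i$. We write $e_c$ for the mistake vector of a single concept, so $u$ is the average of $e_c$ over $c\in L$. Inner products are normalized: $\ip uv=\frac1n\sum_i u_iv_i$ and $\|u\|^2=\ip uu$.

\begin{definition}[The square rule, \cite{CDFSS99}]
If a fraction $p$ of the committee $L$ labels $x$ by $+1$, the randomized hypothesis $h_L$ labels $x$ by $+1$ with probability $p^2/(p^2+(1-p)^2)$. Equivalently, it draws independent pairs of members until a pair agrees on $x$, and returns their label.
\end{definition}

\noindent\textbf{VC dimension.} We use two standard facts.

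\begin{fact}[Sauer's lemma, \cite{Sau72}]
\label{fact:sauer}
On $m\ge d$ points, $\C$ induces at most $(\mathrm{e}m/d)^d$ labelings.
\end{fact}

\begin{fact}[Uniform convergence, \cite{LLS01}]
\label{fact:uc}
There is an absolute constant $K$ for which the following holds. Let $\R$ be a family of sets of VC dimension at most $D$, where $D\ge1$. Let $P$ be a distribution, $\delta\in(0,1)$, and $0<2\tau\le\theta\le\frac12$. If $\widehat P$ is the empirical distribution of
\[
n\ge K\cdot\frac{D\log(\theta/\tau)+\log(1/\delta)}{\theta\tau}
\]
independent draws from $P$, then with probability at least $1-\delta$,
\[
|\widehat P(A)-P(A)|\le\theta P(A)+\tau\qquad\text{for all }A\in\R.
\]
\end{fact}

This is the bound for relative $(\tau/\theta,\theta)$-approximations; see \cite[Theorem 2.11]{HS11}. The proof in \cite{Bla26} relies on the same result of \cite{LLS01}.

\section{A simple algorithm for least squares}

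The algorithm in Figure~\ref{fig:fit} repeatedly runs ERM on the pooled mistakes of its committee.

\begin{figure}[htb]
\centering
\fbox{\begin{minipage}{0.92\textwidth}
\smallskip
$\textsc{Fit}(S,\tau)$:

\smallskip
\textbf{Input:} A dataset $S$ and a tolerance $\tau\in(0,1)$.

\textbf{Output:} A committee satisfying \eqref{eq:stable}.
\begin{enumerate}
\item Let $L$ consist of one concept, obtained by calling the oracle on $S$.
\item For $t=1,2,\dots$
\begin{enumerate}
\item[(i)] Form a dataset with one copy of $(x_i,y_i)$ for each member of $L$ that errs on it. Let $c_t$ be the oracle's answer on this dataset.
\item[(ii)] Let $u$ be the mistake vector of $L$ on $S$. If $\ip{u}{u-e_{c_t}}\le\tau$, return $L$. Otherwise, add $t+1$ copies of $c_t$ to $L$.
\end{enumerate}
\end{enumerate}
\smallskip
\end{minipage}}
\caption{Fitting a committee.}
\label{fig:fit}
\end{figure}

\begin{claim}[\textsc{Fit} halts quickly]
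\label{claim:fit}
$\textsc{Fit}(S,\tau)$ makes at most $12/\tau$ oracle calls and runs in time $\mathrm{poly}(n,1/\tau)$. The mistake vector $u$ of its output satisfies
\begin{equation}
\label{eq:stable}
\|u\|^2\le\ip{u}{e_c}+\tau\qquad\text{for all }c\in\C.
\end{equation}
\end{claim}

\begin{proof}
A concept $c$ makes $n|L|\ip{u}{e_c}$ mistakes on the dataset in step (i). So $c_t$ minimizes $\ip{u}{e_c}$, and the stopping rule gives \eqref{eq:stable}.

Let $q$ be the infimum of $\|v\|^2$ over the mistake vectors $v$ of all committees. For the vector $u$ in round $t$, put
\[
\Delta_t=\|u\|^2-q+\tau\qquad\text{and}\qquad G=\ip{u}{u-e_{c_t}}.
\]
Every such $v$ is an average of vectors $e_c$, so $\ip{u}{e_{c_t}}\le\ip uv\le\frac12(\|u\|^2+\|v\|^2)$. Hence $2G\ge\|u\|^2-q$. If the algorithm does not stop, then also $G>\tau$, and adding the two bounds gives $3G\ge\Delta_t$.

Round $t$ begins with $t(t+1)/2$ members. Adding $t+1$ copies of $c_t$ therefore replaces $u$ by $u+\gamma(e_{c_t}-u)$, where $\gamma=2/(t+2)$. Expanding the square,
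\[
\Delta_{t+1}=\Delta_t-2\gamma G+\gamma^2\|e_{c_t}-u\|^2\le\Big(1-\frac{2\gamma}{3}\Big)\Delta_t+\gamma^2.
\]
It follows by induction that $\Delta_t\le12/(t+2)$. Indeed $\Delta_1\le2$, and if $\Delta_t\le 12/(t+2)=6\gamma$, then
\[
\Delta_{t+1}\le6\gamma-3\gamma^2=\frac{12(t+1)}{(t+2)^2}\le\frac{12}{t+3}.
\]
Since $\Delta_t\ge\tau$, every round that is reached has $t+2\le12/\tau$. This bounds the number of calls. It also shows that $|L|=O(1/\tau^2)$, so each call is on $O(n/\tau^2)$ examples.
\end{proof}

\section{Learning with malicious noise: Proof of Theorem~\ref{thm:mal-intro}}

\begin{theorem}[Full version of Theorem~\ref{thm:mal-intro}]
\label{thm:mal}
Let $\eps,\delta\in(0,1)$ and $\alpha\in[0,1)$. Given
\[
n=O\left(\frac{d\log(2+\alpha/\eps)+\log(1/\delta)}{\eps(\alpha+\eps)}\right)
\]
examples with $\eta$-malicious noise, let $L=\textsc{Fit}(S,\eps/100)$. With probability at least $1-\delta$,
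\[
\error_\D(h_L,c^\star)\le\Big(\frac12+\alpha\Big)\frac{\eta}{1-\eta}+\eps.
\]
The learner runs in time $\mathrm{poly}(n,1/\eps)$ and makes $O(1/\eps)$ calls to an ERM oracle for $\C$.
\end{theorem}

Set $\tau=\eps/100$ and $\theta=(\alpha+\eps)/10$. With a suitable constant in $n$, Fact~\ref{fact:uc} applies with these parameters to any family of VC dimension $O(d)$. Let $u$ be the mistake vector of $L$, and let $w(x)$ be the fraction of $L$ that disagrees with $c^\star$ at $x$. Thus $u_i=w(x_i)$ for $i\notin J$.

We first record the two inequalities that determine the constant. They hold for every dataset whose examples outside $J$ are labeled by $c^\star$.

\begin{claim}[Each corruption costs one quarter]
\label{claim:quarter}
$\displaystyle\frac1n\sum_{i\notin J}w(x_i)^2\le\frac{|J|}{4n}+\tau$.
\end{claim}

\begin{proof}
The target errs only inside $J$, so \eqref{eq:stable} with $c=c^\star$ gives $\sum_i u_i^2\le\sum_{i\in J}u_i+\tau n$. Subtract $\sum_{i\in J}u_i^2$ from both sides and use $u_i(1-u_i)\le\frac14$.
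\end{proof}

\begin{claim}[The square rule costs a factor of two]
\label{claim:square}
$\Pr[h_L(x)\ne c^\star(x)]\le2w(x)^2$ for every $x$.
\end{claim}

\begin{proof}
With $w=w(x)$, the probability is $w^2/(w^2+(1-w)^2)$. The denominator is at least $\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mal}]
Claim~\ref{claim:fit} bounds the time and the oracle calls. We may assume $\eta\le\frac23$, since otherwise the error bound exceeds $1$.

Let $z_i=x_i$ for $i\notin J$, and let $z_i$ be a new symbol $\bot$ for $i\in J$. Whatever the adversary does, the $z_i$ are independent draws from the distribution $P$ that gives $\bot$ with probability $\eta$ and otherwise samples $\D$. Let $\R$ consist of $\{\bot\}$ and the sets
\[
A_{c,c'}=\{x\in X: c(x)\ne c^\star(x)\text{ and }c'(x)\ne c^\star(x)\},\qquad c,c'\in\C.
\]
By Fact~\ref{fact:sauer}, $\R$ cuts out at most $(10\mathrm{e})^{2d}+1<2^{10d}$ subsets of any $10d$ points, so its VC dimension is below $10d$. By Fact~\ref{fact:uc}, with probability at least $1-\delta$ we have both $|J|/n\le(1+\theta)\eta+\tau$ and
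\[
(1-\theta)(1-\eta)\,\D(A_{c,c'})\le\frac1n\,\big|\{i\notin J:x_i\in A_{c,c'}\}\big|+\tau\qquad\text{for all }c,c'\in\C.
\]
Average this over independent uniform members $c,c'$ of $L$. A point $x$ lies in $A_{c,c'}$ with probability $w(x)^2$, so Claim~\ref{claim:quarter} gives
\[
(1-\theta)(1-\eta)\E_{x\sim\D}[w(x)^2]\le\frac1n\sum_{i\notin J}w(x_i)^2+\tau\le\frac{(1+\theta)\eta}{4}+3\tau.
\]
Write $r=\eta/(1-\eta)\le2$. By Claim~\ref{claim:square}, and since $\theta\le\frac12$ and $1-\eta\ge\frac13$,
\[
\error_\D(h_L,c^\star)\le\frac{1+\theta}{1-\theta}\cdot\frac r2+36\tau\le\Big(\frac12+2\theta\Big)r+36\tau\le\Big(\frac12+\alpha\Big)r+\eps.
\]
The last step uses $2\theta r\le\alpha r+0.4\eps$ and $36\tau=0.36\eps$.
\end{proof}

\section{Learning with nasty noise: Proof of Theorem~\ref{thm:nasty-intro}}

\begin{theorem}[Full version of Theorem~\ref{thm:nasty-intro}]
\label{thm:nasty}
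Under $\eta$-nasty noise, with the parameters and sample bound of Theorem~\ref{thm:mal}, the same learner has $\error_\D(h_L,c^\star)\le(\frac32+\alpha)\eta+\eps$ with probability at least $1-\delta$.
\end{theorem}

We keep the notation $\tau,\theta,w$. The nasty adversary also deletes clean examples, and the bound $2w^2$ could charge $2$ for each of them. We therefore use a bound that never exceeds $1$. Let $s=2w(1-w)\le\frac12$ be the probability that two random members disagree. The square rule errs with probability $w^2/(1-s)$, and we truncate this geometric series.

\begin{claim}[A bound capped at one]
\label{claim:cap}
For $w\in[0,1]$, the quantity $\rho=w^2(1+s+s^2+2s^3)$ satisfies
\[
\frac{w^2}{1-s}\le\rho\le\min\{2w^2,1\}.
\]
\end{claim}

\begin{proof}
The bound $\rho\le2w^2$ follows from $s\le\frac12$. Next, $(1-s)\rho=w^2+w^2s^3(1-2s)$. The last term lies between $0$ and $(1-w)^2$, because $s^2\le4(1-w)^2$ and $0\le s(1-2s)\le\frac18$. Hence $w^2\le(1-s)\rho\le w^2+(1-w)^2=1-s$.
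\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nasty}]
Let $x_1^\circ,\dots,x_n^\circ$ be the points before corruption, and write $s(x)$ and $\rho(x)$ for the values at $w=w(x)$. For $0\le k\le3$ and a list of $k+1$ pairs of concepts, consider the set of points where the first pair is wrong together and each later pair disagrees. By Fact~\ref{fact:sauer}, these sets cut out at most $4(100\mathrm{e})^{8d}<2^{100d}$ subsets of any $100d$ points, so they have VC dimension below $100d$.

Apply Fact~\ref{fact:uc} to this family and the points $x_i^\circ$, with failure probability $\delta/2$. Since $|J|\sim\mathrm{Bin}(n,\eta)$, the same fact applied to a single set gives $|J|/n\le(1+\theta)\eta+\tau$, also with failure probability $\delta/2$. Suppose that neither failure occurs.

If the concepts are independent uniform members of $L$, then $x$ lies in the set above with probability $w(x)^2s(x)^k$. Average the uniform convergence bound over these members, and sum over $k=0,1,2,3$ with coefficients $1,1,1,2$. This gives
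\begin{align*}
(1-\theta)\E_{x\sim\D}[\rho(x)]
&\le\frac1n\sum_{i=1}^n\rho(x_i^\circ)+5\tau\\
&\le\frac2n\sum_{i\notin J}w(x_i)^2+\frac{|J|}{n}+5\tau\tag{Claim~\ref{claim:cap}}\\
&\le\frac{3|J|}{2n}+7\tau\le\frac32(1+\theta)\eta+9\tau.\tag{Claim~\ref{claim:quarter}}
\end{align*}
By Claim~\ref{claim:cap}, the error of $h_L$ is at most $\E_{x\sim\D}[\rho(x)]$. Since $\theta\le\frac12$, this is at most $(\frac32+6\theta)\eta+18\tau\le(\frac32+\alpha)\eta+\eps$.
\end{proof}

\begin{thebibliography}{LLMGU06}

\bibitem[BEK02]{BEK02}
N.~H. Bshouty, N.~Eiron, and E.~Kushilevitz. PAC learning with nasty noise. \emph{Theoretical Computer Science}, 288(2):255--275, 2002.

\bibitem[Bla26]{Bla26}
G.~Blanc. Robust learning with optimal error. arXiv:2604.02555, 2026.

\bibitem[CDFSS99]{CDFSS99}
N.~Cesa-Bianchi, E.~Dichterman, P.~Fischer, E.~Shamir, and H.~U. Simon. Sample-efficient strategies for learning in the presence of noise. \emph{Journal of the ACM}, 46(5):684--719, 1999.

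\bibitem[FW56]{FW56}
M.~Frank and P.~Wolfe. An algorithm for quadratic programming. \emph{Naval Research Logistics Quarterly}, 3(1--2):95--110, 1956.

\bibitem[Gil66]{Gil66}
E.~G. Gilbert. An iterative procedure for computing the minimum of a quadratic form on a convex set. \emph{SIAM Journal on Control}, 4(1):61--80, 1966.

\bibitem[GJ09]{GJ09}
B.~G\"artner and M.~Jaggi. Coresets for polytope distance. In \emph{Symposium on Computational Geometry}, pages 33--42, 2009.

\bibitem[HS11]{HS11}
S.~Har-Peled and M.~Sharir. Relative $(p,\eps)$-approximations in geometry. \emph{Discrete \& Computational Geometry}, 45(3):462--496, 2011. arXiv:0909.0717.

\bibitem[Jag13]{Jag13}
M.~Jaggi. Revisiting Frank--Wolfe: Projection-free sparse convex optimization. In \emph{ICML}, pages 427--435, 2013.

\bibitem[KL93]{KL93}
M.~Kearns and M.~Li. Learning in the presence of malicious errors. \emph{SIAM Journal on Computing}, 22(4):807--837, 1993.

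\bibitem[KSTV26]{KSTV26}
A.~R. Klivans, K.~Stavropoulos, S.~Tikhonov, and A.~Vasilyan. Efficient robust learning at the information-theoretic limit. arXiv:2609.17655, 2026.

\bibitem[LLMGU06]{LLMGU06}
A.~Lacasse, F.~Laviolette, M.~Marchand, P.~Germain, and N.~Usunier. PAC-Bayes bounds for the risk of the majority vote and the variance of the Gibbs classifier. In \emph{NIPS}, 2006.

\bibitem[LLS01]{LLS01}
Y.~Li, P.~M. Long, and A.~Srinivasan. Improved bounds on the sample complexity of learning. \emph{Journal of Computer and System Sciences}, 62(3):516--527, 2001.

\bibitem[MLIS20]{MLIS20}
A.~R. Masegosa, S.~S. Lorenzen, C.~Igel, and Y.~Seldin. Second order PAC-Bayesian bounds for the weighted majority vote. In \emph{NeurIPS}, 2020. arXiv:2007.13532.

\bibitem[Sau72]{Sau72}
N.~Sauer. On the density of families of sets. \emph{Journal of Combinatorial Theory, Series A}, 13(1):145--147, 1972.

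\bibitem[Val85]{Val85}
L.~G. Valiant. Learning disjunctions of conjunctions. In \emph{IJCAI}, pages 560--566, 1985.

\end{thebibliography}

\end{document}
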